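\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\edge}[1]{\overset{#1}{\text{---}}}

\begin{document}

\title[Square identities from one Hermitian matrix]{Square identities from one Hermitian matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenzhen, Morier-Genoud and Ovsienko used non-associative algebras to construct two families of square identities. We read off both families from one Hermitian matrix whose square is scalar. One clause of their first theorem overstates the number of variables. We prove the corrected clause and, in a separate section, show that the original one is false.
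\end{abstract}

\maketitle

\section{Introduction}

A triple $[r,s,N]$ is \textit{admissible} if one can find $N$ bilinear forms $c_i(a,b)$, with integer coefficients, such that
$$
(a_1^2+\cdots+a_r^2)\,(b_1^2+\cdots+b_s^2)=c_1^2+\cdots+c_N^2 .
$$
This equation is then a \textit{square identity of size} $[r,s,N]$. Hurwitz \cite{Hur1} asked which sizes occur; the standard account of the problem is \cite{Sha}. The case $s=N$ was settled by Hurwitz \cite{Hur2} and Radon \cite{Rad}. In particular, $[2n,2^n,2^n]$ is always admissible, and so is $[2n+2,2^n,2^n]$ when $n\equiv3\bmod4$.

Yuzvinsky \cite{Yuz} proposed to look for further identities in twisted group algebras over $(\Z/2\Z)^n$; see also Lam and Smith \cite{LS}. Lenzhen, Morier-Genoud and Ovsienko \cite{LMO} found two infinite families in this way, using the non-associative algebras $\mathbb{O}_n$ of \cite{MGO}. Their proof involves a cubic twisting function, its generating function, a multiplicativity criterion, and ``Hurwitzian sets'' that depend on $n\bmod4$. Hu, Huang and Zhang \cite{HHZ} improved both families by the same method, with twisting functions of higher degree. We have not compared our numerical values with those of \cite[Section 5]{HHZ}, and we claim no priority for any admissible triple.

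The proof given here needs none of this apparatus. We group the real variables into complex ones. The identities then come from a matrix $M=M^*$ with $M^2$ scalar, and both properties can be seen on its entries. What remains is to count the neighbors of a set of vertices of the cube, and the count has a closed form that needs no induction.

The matrix is classical. It is Clifford multiplication on spinors, in the model of Jordan and Wigner \cite{JW} and Brauer and Weyl \cite{BW}. The symmetry that we use for $n\equiv3\bmod4$ is the usual real structure on spinors, cf.\ \cite{ABS}. With all variables equal to $1$, the matrix becomes Huang's signed adjacency matrix of the cube \cite{Hua}, which was related to exterior and Clifford algebras in \cite{Kar,Mat}. The idea of deleting variables from a Hurwitz-Radon identity, and the choice of the sets to delete, are taken from \cite{LMO}. Our contribution is to apply them to this matrix, and to correct one clause of \cite{LMO}.

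Section \ref{Main} contains the statements. The matrix is studied in Section \ref{Matrix}, and the two families are derived in Section \ref{Proofs}; these two sections are the whole proof and rely on no outside result. Section \ref{Sharp} serves only to show that the correction cannot be avoided.

\section{The main results}\label{Main}

We start with the two-parameter family, \cite[Theorem 1]{LMO}. Triples whose middle entry is not positive are to be ignored.

\begin{thm}\label{First}
Given $1\leq\ell<k\leq n$, put
$$
t=\binom{k-1}{2}+\ell+1,\qquad
s=2^n-2tn+4\binom{k}{3}+2k\ell,\qquad
N=2^n-2t .
$$

(i) The triple $[2n,s,N]$ is admissible.

(ii) For $n\equiv3\bmod4$, the triple $[2n+2,\,s-2t,\,N]$ is admissible.
\end{thm}

Part (i) is exactly as in \cite{LMO}. Part (ii) is printed there with $s-2$ in place of $s-2t$. \textit{We do not prove the printed version: it is false, by Theorem \ref{Third} below.} The construction of \cite{LMO} itself gives $s-2t$. Indeed, the Hurwitzian set used there for $n\equiv3\bmod4$ contains $0$, so each of the $2t$ elements deleted from the sumset must also be deleted from the second factor.

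\begin{ex}
For $n=5$, part (i) gives $[10,16,28]$ and $[10,12,26]$. For $n=7$, part (ii) gives $[16,100,124]$, $[16,90,122]$ and $[16,80,120]$.
\end{ex}

The next statement is \cite[Theorem 2]{LMO}, with part (i) formulated for every odd $n$.

\begin{thm}\label{Second}
Let $n=2m+1$ and $S_k=2\sum_{i=0}^{k-1}\binom{n}{m-i}$. Suppose that $1\leq k\leq m$.

(i) The triple $[2n,S_k,S_{k+1}]$ is admissible.

(ii) For $n\equiv3\bmod4$, the triple $[2n+2,S_k,S_{k+1}]$ is admissible.
\end{thm}

For $(\ell,k)=(1,2)$, Theorem \ref{First}(ii) gives $[2n+2,\,2^n-4n,\,2^n-4]$, whereas the printed version asserts the middle entry $2^n-4n+2$.

\begin{thm}\label{Third}
If $n$ is sufficiently large and $[2n+2,\,s,\,2^n-4]$ is admissible, then $s\leq2^n-4n$.
\end{thm}

\section{A Hermitian matrix on the cube}\label{Matrix}

\subsection{Definition and an example}

Let $Q_n=(\Z/2\Z)^n$, with standard basis $e_1,\ldots,e_n$. The \textit{weight} $|x|$ of $x\in Q_n$ is the number of its nonzero coordinates, and $x$ is \textit{even} or \textit{odd} according to its weight. The \textit{antipode} of $x$ is $x^*=x+(1,\ldots,1)$. The \textit{neighbors} of $x$ are the points $x+e_i$, and $\partial B$ denotes the set of all neighbors of points of $B$.

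\begin{defi}
For $a\in\C^n$, write $a_i^{(1)}=a_i$ and $a_i^{(0)}=\overline{a_i}$. The matrix $M$, with rows and columns indexed by $Q_n$, has the entries
\begin{equation}\label{DefM}
M(x,x+e_i)=(-1)^{x_1+\cdots+x_{i-1}}\,a_i^{(x_i)},
\end{equation}
and all its other entries are zero.
\end{defi}

\begin{lem}\label{Norm}
If $b\in\C^{Q_n}$ and $c=Mb$, then
\begin{equation}\label{NormEq}
\Big(\sum_i|a_i|^2\Big)\Big(\sum_x|b_x|^2\Big)=\sum_x|c_x|^2 .
\end{equation}
\end{lem}

\begin{proof}
Changing $x_i$ conjugates the entry \eqref{DefM}. Hence $M$ is Hermitian, and the diagonal entries of $M^2$ equal $\sum|a_i|^2$. Off the diagonal, only the entries $M^2(x,x+e_i+e_j)$ with $i<j$ need to be examined. Each is a sum of two terms $\pm a_i^{(x_i)}a_j^{(x_j)}$, one for each order of the two steps. The signs are opposite, because the step $e_i$ changes the sign attached to $e_j$, while the step $e_j$ does not change the sign attached to $e_i$. Thus $M^*M=M^2=\big(\sum|a_i|^2\big)\Id$.
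\end{proof}

\begin{ex}
Take $n=2$ and let $b$ be supported on $\{00,11\}$. Then $c_{10}=a_1b_{00}-\overline{a_2}\,b_{11}$ and $c_{01}=a_2b_{00}+\overline{a_1}\,b_{11}$, so that \eqref{NormEq} is Euler's four-square identity.
\end{ex}

\subsection{Identities attached to a subset}

\begin{prop}\label{Key}
Let $B,B'\subset Q_n$ satisfy $\partial B\subset B'$.

(i) The triple $[2n,\,2\,\#B,\,2\,\#B']$ is admissible.

(ii) If $4$ divides $n$, and $B$ and $B'$ are stable under $x\mapsto x^*$, then $[2n,\,\#B,\,\#B']$ is admissible.
\end{prop}

\begin{proof}
(i) If $b$ is supported on $B$, then $c=Mb$ is supported on $B'$. The real and imaginary parts of $c_x$ are integer bilinear forms in those of $a$ and $b$. So \eqref{NormEq} is the required identity.

(ii) Put $\sigma(x)=(-1)^{\sum(i-1)x_i}$. Then $\sigma(x^*)=\sigma(x)$, since $\binom n2$ is even. We may therefore choose $b_x$ freely for the $x\in B$ with $x_1=0$, and determine the other coordinates by
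\begin{equation}\label{Real}
b_{x^*}=\sigma(x)\,\overline{b_x}\qquad\text{for all }x .
\end{equation}
We have $M(x^*,x^*+e_i)=(-1)^{i-1}\,\overline{M(x,x+e_i)}$ and $\sigma(x+e_i)=(-1)^{i-1}\sigma(x)$. Consequently
$$
c_{x^*}=\sum_iM(x^*,x^*+e_i)\,\sigma(x+e_i)\,\overline{b_{x+e_i}}=\sigma(x)\,\overline{c_x}.
$$
Thus $x$ and $x^*$ contribute equally to both sums over $x$ in \eqref{NormEq}. Keep only the terms with $x_1=0$, and pass to real and imaginary parts.
\end{proof}

\section{The two families of identities}\label{Proofs}

\subsection{The simplest examples}\label{Simple}

Let $T\subset Q_n$ be a set of even points. Take for $B$ the odd points outside $\partial T$, and for $B'$ the even points outside $T$. Then $\partial B\subset B'$, and Proposition \ref{Key}(i) yields
\begin{equation}\label{Delete}
\big[\,2n,\;2^n-2\,\#\partial T,\;2^n-2\,\#T\,\big].
\end{equation}

1) The sets $T=\emptyset$ and $T=\{0\}$ give $[2n,2^n,2^n]$ and $[2n,2^n-2n,2^n-2]$.

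2) For $T=\{0,\,e_1+e_2,\,e_1+e_3,\,e_1+e_4\}$ one finds $\#\partial T=n+(n-2)+(n-3)+(n-4)$, which gives $[2n,\,2^n-8n+18,\,2^n-8]$. The middle entry exceeds by $2$ that of Theorem \ref{First}(i) with $(\ell,k)=(2,3)$. So that family is not always optimal for large $n$, contrary to a conjecture in \cite{LMO}.

\subsection{Proof of Theorem \ref{First}}

Let $E$ consist of the pairs $i<j$ with $j<k$, together with the pairs $(1,k),\ldots,(\ell,k)$. For $p\geq k$, the set
$$
T=\{0\}\cup\{e_i+e_j\;:\;(i,j)\in E\}\subset Q_p
$$
has $t$ elements. Its neighbors are the $p$ points of weight $1$ and the points $e_i+e_j+e_h$ with $(i,j)\in E$ and $j<h\leq p$. Indeed, if some two of three indices form a pair of $E$, then so do the two smallest. Therefore
\begin{equation}\label{Count}
\#\partial T=p+\sum_{(i,j)\in E}(p-j)=tp-\sum_{j<k}j(j-1)-k\ell=tp-2\binom k3-k\ell .
\end{equation}

(i) Substitute \eqref{Count}, with $p=n$, into \eqref{Delete}.

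(ii) For $n=3$ one has $s=0$ and nothing is asserted, so let $n\geq7$ and $p=n+1$. Form $B$ and $B'$ as in Section \ref{Simple}, starting from the set $T\cup T^*$ of even points of $Q_p$. Comparing weights shows that $T\cap T^*=\emptyset$ and $\partial T\cap\partial T^*=\emptyset$. Hence $\#B'=2^n-2t$ and $\#B=2^n-2\,\#\partial T=s-2t$. Both sets are stable under the antipode, so Proposition \ref{Key}(ii) applies in $Q_p$. \qed

\subsection{Proof of Theorem \ref{Second}}

For $1\leq k\leq m+1$, the number $S_k$ is the cardinality of
$$
W_k=\{x\in Q_n\;:\;m-k<|x|\leq m+k\}.
$$

(i) Let $B_k\subset Q_n$ consist of the points of weights $m-k+1,\,m-k+3,\ldots,\,m+k-1$. The antipode exchanges $B_k$ and $W_k\setminus B_k$, so $2\,\#B_k=S_k$. Since $\partial B_k\subset B_{k+1}$, Proposition \ref{Key}(i) gives the result.

(ii) Now let $B_k\subset Q_{n+1}$ consist of the points of weights $m-k+2,\,m-k+4,\ldots,\,m+k$. This set is stable under the antipode, and forgetting the last coordinate maps it bijectively onto $W_k$. Again $\partial B_k\subset B_{k+1}$, and Proposition \ref{Key}(ii) gives the result. \qed

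\section{Why the correction is necessary}\label{Sharp}

This section proves Theorem \ref{Third} and is independent of the previous two. A square identity need not be a restriction of a Hurwitz-Radon identity \cite{Zhu}, so it is not enough to examine restrictions.

Put $r=2n+2$. Since variables can be set to zero, it suffices to exclude an identity with
$$
s=2^n-2r+5,\qquad N=2^n-4,\qquad d:=N-s<2r .
$$
Suppose that one exists. Throughout, $n$ is large and the implied constants are absolute.

\subsection{The graph of an identity}

We use the standard encoding by signed intercalate matrices \cite[Chapter 13]{Sha}, in the language of graphs. Write $c=\sum a_iA_ib$. The integer matrices $A_i$ satisfy $A_i^TA_i=\Id$ and $A_i^TA_j=-A_j^TA_i$ for $i\neq j$. Let $X$ and $Y$ be the standard bases of $\R^s$ and $\R^N$. For $x\in X$, the unit vector $A_ix$ equals $\pm y$ for some $y\in Y$. Join $x$ to $y$ by an edge with this sign and with \textit{label} $i$.

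Each $x\in X$ lies on one edge of each label, and these edges lead to $r$ different vertices. Each $y\in Y$ lies on at most one edge of each label, and exactly $d$ vertices of $Y$ \textit{lack} a given label. The relation $\langle A_ix,A_jx'\rangle=-\langle A_jx,A_ix'\rangle$ gives the following rule.

\smallskip
\noindent(S) \textit{If $x,x'\in X$, $i\neq j$ and $x\edge{i}y\edge{j}x'$, then $x\edge{j}y'\edge{i}x'$ for some $y'$, and the four signs have product $-1$.}
\smallskip

\noindent In particular, the ends of a path with labels $i,j,i$ are joined by an edge with label $j$.

Let $\pi_i$ be the involution of $X\cup Y$ that exchanges the ends of the edges with label $i$ and fixes the remaining vertices. By (S), $\pi_i\pi_j$ and $\pi_j\pi_i$ agree at $x\in X$ if $\pi_ix$ has label $j$, and at $y\in Y$ if $y$ has both labels. So they differ on at most $3d$ vertices. For $u\in Q_r$ put $\pi_u=\pi_1^{u_1}\cdots\pi_r^{u_r}$. Reordering the factors shows that
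\begin{equation}\label{Almost}
\pi_w\pi_u\ \text{ and }\ \pi_{u+w}\ \text{ differ on at most }3dr^2\text{ vertices.}
\end{equation}

\subsection{Comparison with a quotient of the cube}

Let $C\subset Q_r$ be a subspace of even vectors. Make $K=Q_r/C$ a graph by joining $\kappa$ to $\kappa+e_i$ by an edge with label $i$. Let $K^0$ and $K^1$ be its even and odd parts.

\begin{defi}
A \textit{chart} on $U\subset K$ is an injection $\varphi:U\to X\cup Y$ that sends even points to $X$, odd points to $Y$, and each edge inside $U$ to an edge with the same label.
\end{defi}

The next lemma combines two known ideas: the correction of approximate group actions by majority, as in \cite{BC}, and the link between signed permutation representations of Clifford algebras and binary codes \cite{DFG}.

\begin{lem}\label{Chart}
There exist a subspace $C=C^\perp$ with no vector of weight $2$, and a chart on a set $U_0\subset K$ with $\#(K\setminus U_0)=r^{O(1)}$.
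\end{lem}

\begin{proof}
Given $v\in X$, put $F(u)=\pi_uv$. Call $u\in Q_r$ \textit{good} if:
\begin{enumerate}
\item[(a)] $F(u+w)=\pi_wF(u)$ for at least $9/10$ of all $w\in Q_r$;
\item[(b)] $F(u+e_i)=\pi_iF(u)$ for all $i$;
\item[(c)] $F(u)\in X$ if $u$ is even, and $F(u)\in Y$ if $u$ is odd.
\end{enumerate}
For a fixed $u$, conditions (a) and (b) fail for $r^{O(1)}$ choices of $v$, by \eqref{Almost} and Markov's inequality. Condition (c) can fail only if one of the factors of $\pi_u$ meets a vertex lacking its label, which happens for at most $rd$ choices. We can thus fix $v$ so that the proportion of points that are not good is $\varepsilon\leq r^{O(1)}2^{-n}$.

Let $\alpha(g)$ be the proportion of $u$ with $F(u+g)=F(u)$, and let $C=\{g:\alpha(g)\geq1/2\}$. If $u,u'$ are good and $F(u)=F(u')$, then $\alpha(u+u')\geq8/10$ by (a). Every $g\in C$ is of this form $u+u'$, since $2\varepsilon<1/2$. Hence $\alpha\geq8/10$ on $C$, so $C$ is closed under addition. By (c), its vectors are even.

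Conversely, let $u,u'$ be good with $u+u'\in C$. Then some $w$ satisfies
$$
\pi_wF(u)=F(u+w)=F(u'+w)=\pi_wF(u'),
$$
so $F(u)=F(u')$. Thus $F$ induces an injection $\varphi$ on the classes of good points. Let $U_0$ consist of the classes of those $u$ that are good and have only good neighbors. By (b) and (c), $\varphi$ is a chart on $U_0$.

The complement of $U_0$ has density at most $(r+1)\varepsilon$ in $K$. So any set of at most $r^3$ vertices has a translate inside $U_0$. A vector of weight $2$ in $C$ would then give a double edge between $X$ and $Y$, which is impossible.

Let $g,g'\in C$. Their supports, read as sequences of labels, define two loops at a vertex of $K$. The walk ``$g$, then $g'$'' is turned into ``$g'$, then $g$'' by $|g|\,|g'|$ exchanges of consecutive steps. After a translation, all the intermediate walks lie in $U_0$. Give each of them the product of the signs along its image under $\varphi$. By (S), an exchange reverses this sign unless the two labels are equal. The first and last walks have the same sign, and $|g|\,|g'|$ is even. So the two supports share an even number of labels, that is, $C\subset C^\perp$.

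It follows that $\#K\geq2^{n+1}$. On the other hand $\#U_0\leq s+N<2^{n+1}$, so $\#K<2^{n+2}$. Hence $\#K=2^{n+1}$, $C=C^\perp$ and $\#(K\setminus U_0)=r^{O(1)}$.
\end{proof}

We fix this $C$. The only outside result we need is the edge-isoperimetric inequality: a nonempty set of $q$ vertices of a cube spans at most $\frac12q\log_2q$ edges \cite{Har}.

\begin{lem}\label{Iso}
(i) Any $q\geq1$ vertices of $K$ span at most $q\log_2q$ edges.

(ii) Any four vertices of $K^1$ have together at least $2r-4$ neighbors, and any five have at least $5r/2-200$.
\end{lem}

\begin{proof}
(i) After a permutation of coordinates, $C$ has a generator matrix $(\Id\,|\,P)$. Since $C=C^\perp$, the matrix $P$ is square and $PP^T=\Id$. So no nonzero vector of $C$ is supported in one half of the coordinates, and the $e_i$ from either half form a basis of $K$. The graph $K$ is thus the union of two cubes.

(ii) The common neighbors of two vertices $\tau\neq\tau'$ correspond two-to-one to the pairs $\{i,j\}$ with $e_i+e_j=\tau+\tau'$ in $K$. These pairs are disjoint, and the union of any two of them is the support of a vector of $C$.

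Consider three vertices with a common neighbor $z$, say $\tau_h=z+e_h$ for $h=1,2,3$. Suppose that $\tau_1,\tau_2$ have more than $8$ common neighbors. They then determine five pairs, one of them $\{1,2\}$. Since $C=C^\perp$, a vector of $C$ meets all five with the same parity. A vector of weight $4$ misses one of them, so for it this parity is even. If $\{i,j\}\neq\{1,3\}$ is a pair for $\tau_1,\tau_3$, this applies to the support $\{1,3,i,j\}$ and forces $2\in\{i,j\}$. Hence $\tau_1,\tau_3$ have at most $4$ common neighbors.

So either some two of the $\tau_h$ have at most $4$ common neighbors, or every two have at most $8$. In both cases the three vertices have at least $\min(2r-4,\,3r-24)=2r-4$ neighbors. Four vertices of which no three share a neighbor have at least $4r/2$ neighbors. This proves the first claim.

Given five vertices, a vertex adjacent to three of them is a common neighbor of two that have at most $8$ common neighbors. There are at most $80$ such vertices. The other neighbors receive at least $5r-400$ edges, at most two each.
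\end{proof}

\subsection{A maximal chart}

\begin{lem}\label{Max}
There is a chart $\varphi$ on a set $U$ such that $T=K^1\setminus U$ has $O(\log r)$ elements and the following holds:

\smallskip
\noindent$(*)$ if $\kappa\in U\cap K^1$ and $\varphi(\kappa)$ lies on an edge with label $i$, then $\kappa+e_i\in U$, so that the other end of this edge is $\varphi(\kappa+e_i)$.
\end{lem}

\begin{proof}
Call $U$ \textit{thick} if each of its vertices has more than $2r/3$ neighbors in $U$. Let $q=\#(K\setminus U_0)$. Remove from $U_0$, one by one, vertices with at least $r/3$ neighbors outside the current set. If $q=0$, there are none. Otherwise the process stops before $q$ removals, because after $q$ removals the $2q$ outside vertices would span at least $qr/3$ edges, contradicting Lemma \ref{Iso}(i). So some thick set with complement of size $r^{O(1)}$ carries a chart. Let $U$ be a largest thick set carrying a chart $\varphi$, and put $D=K\setminus U$.

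Let $D'$ be the set of $z\in D$ for which $I(z)=\{i:z+e_i\in U\}$ has more than $2r/3$ elements. We claim that, for $z\in D'$ and $i\in I(z)$, the vertex $\varphi(z+e_i)$ lacks the label $i$.

Suppose instead that $v\edge{i}\varphi(z+e_i)$. If $j\in I(z)$ and $z+e_i+e_j\in U$, then the path
$$
v\edge{i}\varphi(z+e_i)\edge{j}\varphi(z+e_i+e_j)\edge{i}\varphi(z+e_j)
$$
gives $v\edge{j}\varphi(z+e_j)$. By thickness, each $i\in I(z)$ satisfies $z+e_i+e_j\in U$ for more than half of the $j\in I(z)$. Two such steps therefore give $v\edge{j}\varphi(z+e_j)$ for every $j\in I(z)$. Moreover $v\notin\varphi(U)$. Indeed, if $v=\varphi(\kappa)$, then $\kappa+e_j\in U$ for some $j\in I(z)$, whence $\varphi(\kappa+e_j)=\varphi(z+e_j)$ and $\kappa=z$, which is absurd. So $z\mapsto v$ extends the chart to a larger thick set. This contradiction proves the claim.

Only vertices of $Y$ lack labels, so $D'\subset K^0$. There are $rd$ pairs formed by a vertex and a label it lacks, so $\#D'\leq3d/2<3r$. Each vertex of $D\setminus D'$ has at least $r/3$ neighbors in $D$, and $\#D=r^{O(1)}$. Lemma \ref{Iso}(i) gives
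$$
\frac r6\,\#(D\setminus D')\leq O(\log r)\,\big(\#(D\setminus D')+3r\big).
$$
Hence $D\setminus D'$, which contains $T$, has $O(\log r)$ elements. An even vertex of $D$ has at most $\#T$ neighbors outside $U$, so it belongs to $D'$. The claim now gives $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{Third}}

Keep the notation of Lemma \ref{Max} and its proof. Put $Z=K^0\setminus U$, $Y'=Y\setminus\varphi(U)$ and $q=\#T$. Then $\#Y'=N-(2^n-q)=q-4$. By $(*)$, a vertex of $X\setminus\varphi(U)$ would have all its $r$ neighbors in $Y'$, which is too small. So $X\subset\varphi(U)$ and
$$
\#Z=2^n-s=2r-5 .
$$

For $\tau\in T$ and $i\in I(\tau)$, put $y(\tau,i)=\pi_i\varphi(\tau+e_i)$. This vertex lies in $Y'$, for if it were $\varphi(\kappa)$, then $(*)$ would give $\kappa=\tau$. Furthermore,
\begin{equation}\label{Distinct}
y(\tau,i)\neq y(\tau',j)\qquad\text{if }\tau\neq\tau'\text{ and }\kappa:=\tau+e_i+e_j\notin T .
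\end{equation}
Indeed, here $i\neq j$, and equality would give a path
$$
\varphi(\tau'+e_j)\edge{j}y(\tau,i)\edge{i}\varphi(\tau+e_i)\edge{j}\varphi(\kappa).
$$
Its ends are joined by an edge with label $i$. By $(*)$, $\tau'+e_j=\kappa+e_i$, that is, $\tau'=\tau$.

Let $T_0=\{\tau\in T:\#I(\tau)<q^2\}$. If some $\tau_0\in T_0$ has $I(\tau_0)\neq\emptyset$, choose one such $\tau_0$ and a label in $I(\tau_0)$. Then run through $T\setminus T_0$. For each $\tau$, choose $i\in I(\tau)$ such that $\tau+e_i+e_j\notin T$ for every label $j$ chosen earlier; this excludes fewer than $q^2$ values of $i$. By \eqref{Distinct}, these choices give distinct elements of $Y'$. Thus $q-\#T_0\leq q-4$, with strict inequality if $\tau_0$ exists.

Two cases remain. If $\#T_0\geq5$, then five vertices of $T_0$ have at most $\#Z+5q^2=2r+O(\log^2r)$ neighbors. If $\#T_0=4$, then $\tau_0$ does not exist, so all the neighbors of $T_0$ lie in $Z$ and there are at most $2r-5$ of them. Both cases contradict Lemma \ref{Iso}(ii). \qed

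\end{document}
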